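# Existence of light bullets at large detuning in normal dispersion Kerr resonators with spherical aberration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional light bullets (LBs) in the Lugiato–Lefever equation with third-order dispersion and fourth-order diffraction, where they have so far been found only numerically, at one detuning and for weak paraxial diffraction. We prove that LBs exist for every normal dispersion, every nonzero third-order dispersion, every paraxial diffraction and every negative spherical aberration. They exist for all sufficiently large detunings $\theta$ and all injections between $\theta^{2/3+\eta}$ and $\theta^{1-\eta}$, for any small $\eta>0$. They have one dominant peak, of intensity of order $\theta/\ln^2\theta$, on a linearly stable background. The main step is a lower bound on their exponentially small Cherenkov radiation, whose recoil holds the spectrum away from the pump. The stability of the LBs themselves is not proved.

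## 1. Introduction

Confining light in all three dimensions is a long-standing problem of nonlinear optics. Conservative Kerr LBs collapse [1]. Numerical studies indicate that they can be sustained by higher-order dispersion in planar waveguides [2], or by driving and loss in cavities with anomalous dispersion [3].

Recently, Fleck *et al.* [4] simulated an injected resonator with normal dispersion, third-order dispersion (TOD) and spherical aberration. At detuning $\theta=4$ they found stable two- and three-peak LBs, provided that paraxial diffraction is weak.

In one dimension, TOD is known to support bright pulses under normal dispersion [5]. Milián and Skryabin [6] found numerically that a single-peak soliton survives there because its Cherenkov radiation pushes its spectrum into the anomalous region. This was observed in [7], and the recoil was analyzed with moment equations in [8]. The mechanism used below is the one identified in these works.

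Rigorous results are more limited. In one dimension, bright solitons have been constructed for anomalous dispersion [9], small localized states near local bifurcations [10], and dark pulses for normal dispersion with a periodic pump [11]. The recoil mechanism is harder to treat because the radiation lies beyond all orders of perturbation theory. Its amplitude is known from formal and numerical work in one dimension [12,13], and an existence proof has to show that it does not vanish.

In this paper we give such a proof in three dimensions. To our knowledge it is the first existence theorem for LBs in this model. It covers the dispersion and diffraction coefficients of [4], puts no restriction on paraxial diffraction, and yields single-peak LBs of unbounded intensity.

Section 2 presents the model and the theorem. Section 3 constructs the core of the LB, and Section 4 estimates its radiation. Section 5 restores loss and injection and completes the proof. Section 6 discusses what remains open.

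## 2. Model System

We consider the equation of [4] on $\mathbb R^3$,

$$\partial_tE=Y-(1+i\theta)E+i|E|^2E+id_2\partial_z^2E+d_3\partial_z^3E+iB\Delta_\perp E+iS\Delta_\perp^2E. \tag{1}$$

Here $Y$ is the injection, $\theta$ the detuning, $B$ the paraxial diffraction and $S$ the aberration. Normal dispersion means $d_2<0$. Reflecting $z$ changes the sign of $d_3$, so we take $d_3>0$.

Let $E_0$ be the lowest homogeneous state. Its intensity $I=|E_0|^2$ solves $Y^2=I[1+(\theta-I)^2]$. Linearized perturbations obey $\frac{d}{dt}\|U\|_{L^2}\le-(1-I)\|U\|_{L^2}$, so $E_0$ is linearly stable if $I<1$.

**Theorem.** *Fix $d_2,B\in\mathbb R$, $d_3>0$, $S<0$ and $0<\eta<1/6$. There is $\theta_0$ such that, whenever*

$$\theta\ge\theta_0,\qquad \theta^{2/3+\eta}\le Y\le\theta^{1-\eta},$$

*we have $I<1$, and Eq. (1) has a classical solution $E=E_0+U(\zeta,\mathbf r)$ with $\zeta=z-vt$ and $\mathbf r=(x,y)$. The function $U$ is axisymmetric, square integrable, and tends to zero in all directions. As $\theta\to\infty$, uniformly in space and in $Y$,*

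$$U=Ae^{i(k_0\zeta+\omega)}\big[Q(\zeta/\ell_z,\mathbf r/\ell_\perp)+o(1)\big],$$

*where $\omega$ is a constant phase and*

$$A^2\asymp\frac{\theta}{\ln^2\theta},\quad k_0\sim\Big(\frac{\theta}{2d_3}\Big)^{1/3},\quad v=2d_2k_0+3d_3k_0^2,\quad \ell_z=\frac{\sqrt{d_2+3d_3k_0}}{A},\quad \ell_\perp=\frac{|S|^{1/4}}{\sqrt A}.$$

*The profile $Q$ belongs to a fixed compact set of nonzero solutions of*

$$Q-\partial_z^2Q+\Delta_\perp^2Q=Q^3. \tag{2}$$

*Its Fourier transform is positive, so $|Q|$ attains its maximum only at the origin.*

**Rescaling.** We introduce a large parameter $\Lambda$ and a small parameter $\epsilon=A^{-2}$. Put

$$\delta=(1+\Lambda^2)/\Lambda^3,\qquad p(\kappa)=1+\kappa^2-\delta\kappa^3,$$

so that $p(\Lambda)=0$. Define

$$\ell_z=(\epsilon d_3/\delta)^{1/3},\quad \ell_\perp=(\epsilon|S|)^{1/4},\quad \beta=B\sqrt{\epsilon/|S|},\quad K=\frac{1-\epsilon d_2/\ell_z^2}{3\delta},\quad k_0=\frac K{\ell_z},$$

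and take $v$ as in the theorem. With $\xi=(\kappa,q)\in\mathbb R\times\mathbb R^2$, write

$$U=\epsilon^{-1/2}e^{i\omega}\int f(\xi)\,e^{i(K-\kappa)\zeta/\ell_z+iq\cdot\mathbf r/\ell_\perp}\,d\xi,\qquad b=\sqrt\epsilon\,E_0e^{-i\omega}.$$

The phase of $b$ is free, since $\omega$ is free. If

$$\epsilon(\theta-2I)=p(K), \tag{3}$$

then Eq. (1) becomes

$$(P-i\epsilon)f=\mathcal M(f)+\mathcal B(f),\qquad P=p(\kappa)+\beta|q|^2+|q|^4. \tag{4}$$

Here

$$\mathcal M(f)=f*f*\tilde f,\qquad \mathcal B(f)=2b\,(f*\tilde f)_K+\bar b\,(f*f)_{-K}+b^2\tilde f_{2K},$$

with $\tilde f(\xi)=\overline{f(-\xi)}$ and $u_K(\kappa,q)=u(\kappa-K,q)$. The core of the LB lies near $\kappa=0$, the pump at $\kappa=K\approx\Lambda/3$, and the Cherenkov resonance begins at $\kappa\approx\Lambda$.

**Conventions.** Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $w=\langle\xi\rangle^{-8}$. The space $X_j$ consists of $C^j$ functions that are radial in $q$ and whose derivatives up to order $j$ are $O(w)$. Its weighted supremum norm is $\|\cdot\|_j$. Since $w*w\le Cw$, convolution maps $X_j\times X_l$ into $X_{j+l}$. Constants $c,C>0$ do not depend on $\Lambda$, and $o(1)$ refers to $\Lambda\to\infty$.

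We use the fixed point index for compact maps into a closed convex subset of a Banach space [14]. It is additive and invariant under compact homotopies with no fixed points on the boundary. A nonzero index implies a fixed point. Its use for solitary waves in cones of monotone functions goes back to Benjamin, Bona and Bose [15]. For positivity arguments in Fourier space, see [16].

## 3. The core of the light bullet

At $\Lambda=\infty$ and $\epsilon=b=0$, Eq. (4) reduces to Eq. (2), whose symbol is $P_0=1+\kappa^2+|q|^4$. In terms of $N=P_0f$ it reads

$$N=T(N):=\mathcal M(N/P_0).$$

The map $T$ is compact on $X_2$, because it gains both derivatives and decay. It preserves the cone $\mathcal C\subset X_2$ of nonnegative functions that are even in $\kappa$ and nonincreasing in $|\kappa|$ and in $|q|$. Let $\mathcal K$ be the set of its nonzero fixed points in $\mathcal C$. We need neither uniqueness nor nondegeneracy of these.

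**Lemma 1.** *The set $\mathcal K$ is compact, and $T$ has index $-1$ on every small neighborhood $\mathcal U$ of $\mathcal K$ in $\mathcal C$. On any fixed ball, a real function sufficiently close to $\mathcal K$ in $X_2$ is bounded below by a positive constant and is nonincreasing in $|q|$. If it is even, it is also nonincreasing in $|\kappa|$ there.*

*Proof.* We first bound all solutions $N\in\mathcal C$ of $N=T(N)+se^{-|\xi|^2}$ with $s\ge0$. Let $f=N/P_0$ and $Z_R=\{\kappa^2\le R,\ |q|^4\le R\}$, a set of volume $2\pi R$.

We have $Z_R+Z_R+Z_R\subset Z_{81R}$. For $R\ge1$, monotonicity shows that the mean of $T(N)$ over $Z_1$ is at least its mean over $Z_{81R}$. Hence

$$3\int_{Z_1}f\ \ge\ \int_{Z_1}N\ \ge\ \frac1{81R}\Big(\int_{Z_R}f\Big)^3+cs .$$

Taking $R=1$ bounds $\int_{Z_1}f$ and $s$. It follows that $\int_{Z_R}f\le CR^{1/3}$. Since $P_0\ge R$ outside $Z_R$,

$$\|f\|_{L^1}\le CR^{1/3}+(\|f\|_{L^1}^3+C)/R .$$

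The choice $R=1+2\|f\|_{L^1}^2$ bounds $\|f\|_{L^1}$. The equation then bounds each $\|P_0^jf\|_{L^1}$ by induction.

Next let $Q(z,\mathbf r)=\int fe^{i\kappa z+iq\cdot\mathbf r}d\xi$. All its derivatives are bounded. Because $\kappa\partial_\kappa f$ and $q\cdot\nabla_qf$ have one sign, integration by parts gives

$$|z\,\partial_zQ|+|\mathbf r|\,|\nabla_\perp Q|\le C. \tag{5}$$

Moreover $Q=G*(Q^3+s\phi)$, where $\phi$ is a Gaussian and $G$ is the kernel of $P_0^{-1}=\int_0^\infty e^{-uP_0}du$. By scaling in this integral, $|G|$ has finite moments of all orders.

Define $e_0$ by $\|G\|_{L^1}e_0^2=1/2$. We claim that $|Q|<e_0$ outside a fixed ball. Otherwise there are solutions with $|Q_n(z_n,\mathbf r_n)|\ge e_0$ at points tending to infinity.

Suppose $|z_n|\to\infty$. Each $Q_n$ vanishes at infinity, so we can increase $|z_n|$ until $\max_{\mathbf r}|Q_n(z_n,\mathbf r)|=e_0$. Translate the maximum point to the origin and pass to a limit $V$. By (5), $V$ is independent of $z$. Thus $\sup|V|=e_0$ and $V=G*V^3$, which gives $e_0\le e_0/2$. If $|\mathbf r_n|\to\infty$, exchange the roles of $z$ and $|\mathbf r|$. This proves the claim.

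Consequently $|Q|\le|G|*(e_0^2|Q|+C\phi)$, and iteration gives uniform decay faster than any power. The solutions are therefore bounded in the Schwartz class. There are none for large $s$, so $T$ has index $0$ on a large ball. It has index $1$ on a small ball, since it is cubic. This proves the first assertion.

For $N\in\mathcal K$, positivity near the origin spreads everywhere through the equation. So $f=N/P_0$ has strictly negative derivatives in $|\kappa|$ and $|q|$ wherever these variables are nonzero. For even functions $u_1,u_2$ on the line with this property and $x>0$,

$$(u_1*u_2)'(x)=\int_0^\infty u_1'(y)[u_2(x-y)-u_2(x+y)]\,dy<0,\qquad (u_1*u_2)''(0)=-\int u_1'u_2'<0 .$$

Applying this along each coordinate shows that $\kappa^{-1}\partial_\kappa N$ and $|q|^{-1}\partial_{|q|}N$ extend to strictly negative continuous functions. On a ball, this is an open condition in $X_2$. ∎

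We now include the TOD but remove the resonance. Let $P_1=p_1(\kappa)+|q|^4$, where $p_1=p$ for $\kappa\le\Lambda-2$ and $p_1=\kappa$ for $\kappa\ge\Lambda-1$. In between, interpolate with a fixed smooth step function of $\kappa-\Lambda$. Then $P_1\ge c\langle\xi\rangle$, its first two derivatives are $O(P_1)$, and $1/P_1\to1/P_0$ uniformly with two derivatives. Set $T_\Lambda(N)=\mathcal M(N/P_1)$.

To allow for degenerate points of $\mathcal K$, we add a compactly supported force that will vanish in the end. Fix smooth radial cutoffs $0\le\chi,\chi_1\le1$, with $\chi=1$ on a large ball and $\chi_1=1$ on the support of $\chi$. Let $\Pi$ project onto real functions even in $\kappa$. For $h\in\overline{\mathcal U}$ put

$$F(h,N)=\chi_1\,(h-T(h))-\chi\,T'(h)(\Pi N-h).$$

We seek $N$ and real numbers $\mu_0,\mu_1$ such that

$$N=T_\Lambda(N)+F(h,N)+i(\mu_0+\mu_1\kappa)\chi,\qquad \int\chi\operatorname{Im}N=\int\kappa\chi\operatorname{Im}N=0. \tag{6}$$

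**Lemma 2.** *For small $\mathcal U$ and large $\Lambda$, Eq. (6) has a solution $N_1\in X_2$ that is continuous in $(h,\Lambda)$ and satisfies*

$$\|N_1-h\|_2\le C\|(1-\chi_1)(h-T(h))\|_2+o(1). \tag{7}$$

*It is positive and nonincreasing in $|q|$, and $\mu_0=\mu_1=0$. The linearization of (6) at $N_1$ has a uniformly bounded inverse on $X_0$, $X_1$ and $X_2$.*

*Proof.* Take $\Lambda=\infty$ and $N=h\in\mathcal K$, and write $f=h/P_0$. Let $Ln=(f*f)*(n/P_0)$, a compact operator on the three spaces. The linearization acts as

- $1-3(1-\chi)L$ on real even functions;
- $1-L$ on real odd and on imaginary even functions;
- $1-3L$ on imaginary odd functions.

The first operator is invertible if $\chi$ is wide enough.

We have $Lh=h$. If $Ln=n$, then $|n|\le L|n|$, and integration against $f$ forces equality. Since $L$ has a positive kernel, $n$ has one sign. So the kernel of $1-L$ is spanned by $h$, and its range is the annihilator of $f$.

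Similarly $3L(\kappa h)=\kappa h$. On odd functions restricted to $\kappa>0$, the kernel of $L$ is positive, because $f*f$ decreases strictly in $|\kappa|$. So the odd kernel of $1-3L$ is spanned by $\kappa h$, and the range is the annihilator of $\kappa f$.

The two constraints in (6) remove these kernels, and $\mu_0,\mu_1$ complete the ranges. The implicit function theorem, applied uniformly on $\mathcal K$, gives $N_1$, the estimate (7) and the bounds on the inverse. By local uniqueness and complex conjugation, $N_1$ is real and $\mu_0=\mu_1=0$.

Let $\mathcal C'$ be the cone of nonnegative functions nonincreasing in $|q|$. It is preserved by $T_\Lambda$. Let $D$ be the distance from $N_1$ to $\mathcal C'$, and choose $N'\in\mathcal C'$ with $\|N_1-N'\|_2\le2D$. Take a cutoff $\chi_2$, equal to one on the support of $\chi_1$, so wide that $(1-\chi_2)T_\Lambda$ has Lipschitz constant at most $1/4$ near $\mathcal K$.

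By Lemma 1, the function $\chi_2N_1+(1-\chi_2)T_\Lambda(N')$ lies in $\mathcal C'$. Its distance from $N_1$ is at most $D/2$, so $D=0$. Strict positivity spreads outward through the equation. ∎

## 4. Radiation emitted by the core

The source of the radiation is $N_1$ near the resonance. Contributions from beyond the resonance enter Eq. (4) with the opposite sign, so we must show that they cannot cancel it. Define

$$\Theta=\Lambda^8N_1(\Lambda,0),\qquad \Omega=\{\kappa\ge\Lambda-2\}.$$

**Lemma 3.** *For small $\mathcal U$ and large $\Lambda$, depending on $\eta$,*

$$e^{-C\Lambda}\le\Theta\le e^{-c\Lambda},\qquad N_1(\kappa,0)\ge\Theta^{1/3+\eta/2}\quad\text{for }|\kappa-\Lambda/3|\le1, \tag{8}$$

$$N_1+\Lambda^{-1}|\nabla N_1|\le C\Theta w\quad\text{on }\Omega. \tag{9}$$

*Proof.* By compactness it suffices to treat $h$ near one $N_*\in\mathcal K$. Then $g=N_1/P_1$ is as close as we wish to $f_*=N_*/P_0$ in $X_2$. Outside a fixed ball, $P_1g=\mathcal M(g)$.

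*Step 1: the tail equation.* For $\psi,\nu\ge0$, let $\mathcal G[\psi,\nu]$ be the increasing limit of the iteration $u\mapsto\psi+\nu\mathcal M(u)$, started at zero. It is monotone in $(\psi,\nu)$. By Hölder's inequality and induction, $\ln\mathcal G$ is convex in $(\ln\psi,\ln\nu)$. The same holds for the logarithm of any integral of $\mathcal G$.

Let $e_*$ be a weight $e^{s|\kappa|}$ or $e^{s|\xi|}$ with $s\ge0$, and write $[u]=\sup|u|+\sup_\kappa\int|u|\,dq$. Suppose that

$$\|\nu\|_{L^\infty}\|e_*\psi\|_{L^1}^2\le1/24. \tag{10}$$

Then the iteration contracts by $1/2$ on the weighted $L^1$ ball of radius $2\|e_*\psi\|_{L^1}$, and $[e_*\mathcal G]\le2[e_*\psi]$. In particular, for all large $R$,

$$g=\mathcal G[\psi,\nu],\qquad \psi=g\,1_{|\xi|\le R},\qquad \nu=1_{|\xi|>R}/P_1. \tag{11}$$

The weight $e^{|\xi|/R}$ gives $g\le Ce^{-\sigma|\xi|}$ for some $\sigma>0$. The same bound holds for $f_*$.

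With $W=g*\tilde g$, differentiation gives $|\nabla g|\le Cg+\nu W*|\nabla g|$. The operator $u\mapsto\nu W*u$ has norm at most $1/2$ on $L^\infty$, and $\nu W*g\le g$. Hence

$$|\nabla g|\le C\sum_{j\ge0}\min(g,C2^{-j})\le Cg\ln(C/g). \tag{12}$$

*Step 2: the decay rate.* Let $m(\kappa)$ be the minimum of $g(\pm\kappa',q)$ over both signs, $|\kappa'-\kappa|\le1$ and $|q|\le1$. Restricting the convolution, with its third factor near the origin, gives

$$m(\kappa_1+\kappa_2)\ge c\,(\kappa_1+\kappa_2)^{-3}m(\kappa_1)m(\kappa_2) \tag{13}$$

when $\kappa_1+\kappa_2$ is large. For a small constant $c_0$, the function $\hat m=c_0\kappa^{-3}m$ is thus supermultiplicative on large arguments whose ratio lies in $[1/2,2]$. Repeated halving yields $\hat m(j\kappa_0)\ge\hat m(\kappa_0)^j$ for large $\kappa_0$ and all integers $j\ge1$.

Define $m_*$ in the same way from $f_*$. Then

$$a=\liminf_{\kappa\to\infty}\kappa^{-1}\ln(1/m_*(\kappa))$$

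is finite and positive. Fix a small $\alpha\le a/50$. Choose a large $\kappa_0$ with $\hat m_*(\kappa_0)>e^{-(a+\alpha)\kappa_0}$. This inequality persists for $g$. Using (13) for the remainder modulo $\kappa_0$, we get $m(\kappa)\ge c_\alpha e^{-(a+\alpha)\kappa}$ for all $\kappa\ge0$.

Conversely, the equation for $f_*$ bounds its integral over $|\kappa'-\kappa|\le1$, $|q|\le1$ by $C\kappa^2m_*(\kappa)$. Use monotonicity for $|q|\le C|\kappa|$ and the exponential bound for larger $q$. This shows that $e^{(a-\alpha)|\kappa|}f_*\in L^1$. So (10) holds for this weight if $R$ in (11) is large and $g$ is close to $f_*$.

For either sign and any $r>0$, put

$$H(\kappa)=\frac1{\min(r^2,1)}\int_{|q|\le r}g(\pm\kappa,q)\,dq .$$

We have shown, uniformly in $r$, that

$$c_\alpha e^{-(a+\alpha)\kappa}\le H(\kappa)\le C_\alpha e^{-(a-\alpha)\kappa}\qquad(\kappa\ge0). \tag{14}$$

Letting $r\to0$ and taking $\alpha$ small proves (8).

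*Step 3: the local decay rate below the resonance.* Fix in (11) a large radius that does not depend on $\alpha$. For $|s|\le1/20$, the dilated function $g_s=e^sg(e^s\kappa,q)$ solves the tail equation with symbol $P_1(e^s\kappa,q)$. Write $g_s=\mathcal G[\psi_s,\nu_s]$ as in (11).

The function $\ln g$ is bounded in $C^2$ on fixed balls, and $(\kappa\partial_\kappa)^2\ln P_1$ is bounded for $\kappa\le0.95\Lambda$. With $\nu'=\nu1_{\kappa\le0.9\Lambda}$ we therefore have

$$\sqrt{\psi_s\psi_{-s}}\ge e^{-Cs^2}\psi,\qquad\sqrt{\nu_s\nu_{-s}}\ge e^{-Cs^2}\nu'.$$

Let $H_u$ be defined like $H$, but from $\mathcal G[e^u\psi,e^u\nu']$. Log-convexity, used twice, gives

$$\sqrt{H(e^s\kappa)H(e^{-s}\kappa)}\ \ge\ H_{-Cs^2}(\kappa)\ \ge\ H_0(\kappa)\,\big(H_0(\kappa)/H_1(\kappa)\big)^{Cs^2}.$$

Here $H_1\le C$ by (10). The contraction estimate also gives

$$\big[g-\mathcal G[\psi,\nu']\big]\le2\,[g1_{\kappa>0.9\Lambda}]\le C_\alpha e^{-0.9(a-\alpha)\Lambda}.$$

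By (14), $H_0\ge(1-e^{-c\Lambda})H$ for $\kappa\le0.8\Lambda$. Thus, for large $\kappa\le0.8\Lambda$ and $1/(2\Lambda)\le s\le1/20$,

$$H(e^s\kappa)H(e^{-s}\kappa)\ge e^{-C_0s^2\kappa}H(\kappa)^2, \tag{15}$$

with $C_0$ independent of $\alpha$.

Take a large $\kappa\le0.7\Lambda$ and $s=\ln(1+y/\kappa)$ with $1\le y\le2$. Let $\Delta_j$ be the increment of $\ln H$ from $e^{js}\kappa$ to $e^{(j+1)s}\kappa$, and let $J=\lfloor\sqrt\alpha/s\rfloor$.

By (14), the means of $\Delta_j$ over $0\le j<J$ and over $-J\le j<0$ both equal $(-a+O(\sqrt\alpha))\kappa s$. By (15), $\Delta_j-\Delta_{j-1}\ge-2C_0s^2\kappa$. So the first mean bounds $\Delta_0$ from above and the second bounds it from below, with errors $O(\sqrt\alpha)\kappa s$. For small $\alpha$ we obtain $-2ay\le\Delta_0\le-ay/2$.

Composing such steps, there is a fixed $R_1$ such that

$$H(\kappa+y)\le\Gamma(y)H(\kappa),\qquad\Gamma(y)=C\max(e^{-ay/2},e^{-2ay}), \tag{16}$$

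whenever $\kappa$ and $\kappa+y$ lie in $[R_1,0.7\Lambda]$.

*Step 4: crossing the resonance.* Set

$$\gamma(\kappa)=\sum_\pm\int_{|q|\le1}g(\pm\kappa,q)\,dq,\qquad\bar\gamma(\kappa)=\sup_{\kappa'\ge\kappa}\gamma(\kappa').$$

Let $n(\kappa)$ denote either $N_1(\pm\kappa,0)$ or $\int_{|q|\le1}N_1(\pm\kappa,q)\,dq$. Fix $\tau\ge2$, to be chosen below, and put $\ell=2R_1+3\tau$. For $0.95\Lambda\le\kappa\le1.05\Lambda$ and $|y|\le\tau$ we claim that

$$n(\kappa+y)\le3\Gamma(y)n(\kappa)+C\bar\gamma(\kappa-\ell). \tag{17}$$

To see this, write $n(\kappa+y)$ as a convolution integral over $\kappa_1+\kappa_2+\kappa_3=\kappa+y$. All factors are radially nonincreasing in $q$. By the layer-cake formula, the integrand is, in each $\kappa_i$, a positive mixture of the functions $H$. There are three cases.

- Some $\kappa_i$ lies in $[R_1+\tau,0.65\Lambda]$. Shift it by $-y$ and use (16). This gives the first term of (17).
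- Two of the $\kappa_i$ are below $R_1+\tau$. Then the third exceeds $\kappa-\ell$. The integral of $g$ over any unit disc in $q$ is at most that over the centered disc, so this part is at most $C\bar\gamma(\kappa-\ell)$.
- Two of the $\kappa_i$ exceed $0.65\Lambda$. By Step 2, this part is at most $Ce^{-1.3(a-\alpha)\Lambda}\le\gamma(\kappa)$.

This proves (17).

In this range and for $|q|\le1$, we have $P_1\ge c\Lambda$, and a shift by $y$ changes $P_1$ by a factor of at most $C(1+|y|)$. Dividing (17) by $P_1$ gives

$$\gamma(\kappa+y)\le C_1(1+|y|)\Gamma(y)\gamma(\kappa)+C\Lambda^{-1}\bar\gamma(\kappa-\ell),$$

where $C_1\ge3$ does not depend on $\tau$. Choose $\tau$ so that $C_1(1+\tau)\Gamma(\tau)\le1/2$.

Iterate this inequality forward up to $1.05\Lambda$ and backward over the distance $\ell$. Beyond $1.05\Lambda$ use (14). For $0.96\Lambda\le\kappa\le\Lambda$ we obtain

$$\bar\gamma(\kappa-\ell)\le C_2\gamma(\kappa)+C_2\Lambda^{-1}\bar\gamma(\kappa-2\ell).$$

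Suppose that $\bar\gamma(\kappa-\ell)>2C_2\gamma(\kappa)$ for some $\kappa\in[\Lambda-1,\Lambda]$. Then $\bar\gamma(\kappa-2\ell)>(\Lambda/2C_2)\,\bar\gamma(\kappa-\ell)$, so the supposition also holds at $\kappa-\ell$. After $c\Lambda$ repetitions, $\bar\gamma$ exceeds $(\Lambda/2C_2)^{c\Lambda}e^{-C\Lambda}$. This is impossible, since $\bar\gamma$ is bounded. Therefore

$$\bar\gamma(\Lambda-\ell)\le2C_2\int_{\Lambda-1}^\Lambda\gamma\le CN_1(\Lambda,0).$$

The last step uses $N_1=(g*\tilde g)*g=(g*g)*\tilde g$ and the positive lower bounds on $g*\tilde g$ and $g*g$ near the origin.

Now iterate (17) from $\kappa=\Lambda$, again using (14) beyond $1.05\Lambda$. Together with monotonicity in $|q|$, this gives $N_1\le CN_1(\Lambda,0)$ on $\Omega$. For $|\xi|\le C\Lambda$, the bound (9) follows from this, (8) and (12). For larger $|\xi|$ it follows from (12) and $g\le Ce^{-\sigma|\xi|}$. ∎

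## 5. Light bullets in three dimensions

Given $\theta$ and $Y$ as in the theorem, put $\vartheta=\theta-2I$. Since $I\sim Y^2/\theta^2$, we have $I=\vartheta^{-\lambda}<1$ with $\eta\le\lambda\le2/3-\eta$. We fix $\lambda$ and treat $h,\Lambda,s,\varphi$ as unknowns, setting

$$\epsilon=\Theta^2\Lambda^{-s},\qquad b=\sqrt\epsilon\,\big(\epsilon/p(K)\big)^{\lambda/2}e^{i\varphi},\qquad 0\le s\le22,\quad|\varphi|\le\pi/2 .$$

Once (3) holds, $|b|^2=\epsilon I$, as required. By (8), we have $\ln(1/\epsilon)\asymp\Lambda$, $|K-\Lambda/3|\le1$ and $|b|\le\sqrt\epsilon\,e^{-c\Lambda}$.

**Lemma 4.** *Replace $T_\Lambda(N)$ in (6) by $\mathcal M(f)+\mathcal B(f)$, where $f=N/(P-i\epsilon)$. For large $\Lambda$, the resulting system has a solution $N\in X_0$ that is jointly continuous in $\xi$ and the parameters, with*

$$\|N-N_1\|_0\le C\sqrt\epsilon+o(\Theta). \tag{18}$$

*Proof.* Outside $\Omega$ we have $(P-i\epsilon)^{-1}-P_1^{-1}=O(\sqrt\epsilon)$. Denote this difference on $\Omega$ by $\rho$, extended by zero. On $\Omega$ we have $p'\le-\Lambda/2$, so $P$ has one zero $\kappa_r(q)\ge\Lambda-1$ for each $q$, and

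$$|\rho|\le\frac{C}{\Lambda|\kappa-\kappa_r(q)|+\epsilon}+\frac C\Lambda .$$

We need three estimates, which also hold with reflected factors:

$$w*(|\rho|w)\le Cw, \tag{19}$$

$$\|V*(\rho N)\|_1\le C\frac{\ln\Lambda}{\Lambda}\,\|V\|_2\,\sup_\Omega\frac{|N|+\Lambda^{-1}|\nabla N|}{w}, \tag{20}$$

$$(|\rho|w)*(|\rho|w)*(|\rho|w)\le C\epsilon^{-3/4}w. \tag{21}$$

Since $\ln(1/\epsilon)\le C\Lambda$, we have $\int|\rho(\xi')|\,w(\xi-\xi')\,d\kappa'\le C\langle q-q'\rangle^{-7}$. Together with $w(\xi')w(\xi-\xi')\le Cw(\xi)[w(\xi')+w(\xi-\xi')]$, this gives (19).

For (20), the same calculation handles the term $P_1^{-1}$ and the region $|\kappa'-\kappa_r|\ge1/\Lambda$. On the remaining interval, freeze the numerator at $\kappa_r$. The error is at most $C\Lambda^{-2}$ times the derivative of the numerator. The integral of $(P-i\epsilon)^{-1}$ over this interval is $O(1/\Lambda)$. Indeed, replacing $P$ by its linear part changes the integrand by $O(\Lambda^{-2})$, and the linear part contributes at most $\pi/|p'|$.

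For (21), one of the three arguments, say $\xi_3$, satisfies $w(\xi_3)\le Cw(\xi)$. Fix $\xi_2$, $\kappa_1$ and $|q_1|$, and average over the direction of $q_1$. The symbol $P$ is a monic quadratic in $|q_3|^2=|q-q_1-q_2|^2$. So $|P|\le y$ confines $|q_3|^2$ to at most two intervals of length $C\sqrt y$. The angle is then confined to a set of measure at most $Cy^{1/4}(|q_1||q-q_2|)^{-1/2}$. Hence the angular mean of $|\rho(\xi_3)|$ is at most

$$C+C\epsilon^{-3/4}(|q_1||q-q_2|)^{-1/2}.$$

Integrating over $\kappa_1,\kappa_2$ as in (19), and then over $q_1,q_2$, proves (21).

Write $N=N_1+n$ and $\mathcal AN=\mathcal M'(g)(\rho N)$. Let $\mathcal I$ be the inverse from Lemma 2. The system becomes

$$n=\mathcal I\big[\mathcal An+\mathcal AN_1+\mathcal R(n)\big].$$

On a ball $\|n\|_0\le M\Theta$ with $M$ fixed, the remainder $\mathcal R$ has three parts.

- The correction to the symbol outside $\Omega$ contributes $O(\sqrt\epsilon)$, with a constant independent of $M$.
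- The terms of $\mathcal M$ that are at least quadratic in $f-g$ contribute $O(\Theta^2+\epsilon^{-3/4}\Theta^3)=o(\Theta)$, by (9), (19) and (21).
- The pump term $\mathcal B(f)$ is at most $C\Lambda^8\big[|b|(1+\Theta^2/\epsilon)+|b|^2(1+\Theta/\epsilon)\big]=o(\Theta)$. The factor $\Lambda^8$ accounts for the shifts of the weight.

The same multilinear estimates show that $\mathcal R$ has Lipschitz constant $o(1)$.

By (9) and (20), $\|\mathcal AN_1\|_0=o(\Theta)$. By (19), $\mathcal A$ maps $X_0$ boundedly into $X_1$. By (20), its norm on $X_1$ is $o(1)$. So $(\mathcal{IA})^2$ has norm $o(1)$ on $X_0$, and $1-\mathcal{IA}$ has a uniformly bounded inverse.

For large $M$, the map $n\mapsto(1-\mathcal{IA})^{-1}\mathcal I[\mathcal AN_1+\mathcal R(n)]$ is therefore a contraction on the ball, and (18) follows. Its iterates are jointly continuous by dominated convergence, and they converge uniformly. ∎

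*Proof of the theorem.* It remains to remove $F$ and $\mu_0,\mu_1$, and to satisfy (3). Consider

$$J_1=\int(\kappa-K)|f|^2,\qquad J_2=\epsilon\int|f|^2+\operatorname{Im}\int\mathcal B(f)\bar f,\qquad J_3=\frac{p(K)}\epsilon-\vartheta .$$

These express the balance of momentum, the balance of power, and the detuning. Each changes sign with one of the unknowns.

*Momentum.* Outside $\Omega$, the integral $J_1$ lies between $-C\Lambda$ and $-c\Lambda$. On $\Omega$ its integrand is nonnegative.

At $s=0$, the contribution of $\Omega$ is at most $C\Theta^2\int_\Omega\kappa w^2/(P^2+\epsilon^2)\le C$. So $J_1<0$.

At $s=22$, Eq. (18) gives $\|N-N_1\|_0=o(\Theta)$. Consider the part of $\Omega$ where $|q|\le\Lambda^{-2}$ and $|P|\le\epsilon$. It has volume at least $c\epsilon\Lambda^{-5}$ and lies within $C\Lambda^{-2}$ of $(\Lambda,0)$. By (9), $|N|\ge c\Theta\Lambda^{-8}$ there. Its contribution is at least $c\Lambda^{-20}\Theta^2/\epsilon=c\Lambda^2$. So $J_1>0$.

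*Power.* We have $\int|f|^2\le C\Lambda^{22}$, and direct calculation gives

$$\operatorname{Im}\int\mathcal B(f)\bar f=\operatorname{Im}\big[b\,\overline{\mathcal M(f)(K,0)}\big]+O\Big(|b|^2\int|f|^2\Big).$$

Lemma 4 and its proof give $\mathcal M(f)(K,0)=N_1(K,0)+O(\Theta)$. By (8), $N_1(K,0)\gg\Theta$ and

$$|b|\,N_1(K,0)\ge\Lambda^{-1}\epsilon^{5/6-\eta/2}\,\epsilon^{1/6+\eta/4}=\Lambda^{-1}\epsilon^{1-\eta/4}\gg\epsilon\Lambda^{22}.$$

So $J_2<0$ at $\varphi=-\pi/2$ and $J_2>0$ at $\varphi=\pi/2$.

*Detuning.* Fix $\Lambda_0$ large enough for all the estimates in this proof. By (8), $p(K)/\epsilon$ lies between $e^{c\Lambda}$ and $e^{C\Lambda}$. For large $\theta$, we thus have $J_3<0$ at $\Lambda_0$ and $J_3>0$ at some larger $\Lambda_1$.

On $\overline{\mathcal U}\times[0,22]\times[-\pi/2,\pi/2]\times[\Lambda_0,\Lambda_1]$, define the map

$$(h,s,\varphi,\Lambda)\mapsto\big(T(h)+\chi T'(h)(\Pi N-h),\ s-J_1,\ \varphi-J_2,\ \Lambda-J_3\big).$$

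The term added to $T(h)$ has fixed compact support and is small in $C^3$. So the map is compact. By Lemma 1, its first component lies in $\mathcal C$.

Deform the map linearly to the one with components $T(h)$ and the center of the box. The sign conditions exclude fixed points on the six faces of the box. At any fixed point of the homotopy, $h-T(h)$ is supported in the support of $\chi$. Then (7) and (18) give $\|N-h\|_0=o(1)$, and hence

$$\|h-T(h)\|_2=o(1). \tag{22}$$

By compactness, $\|h-T(h)\|_2\ge c$ on $\partial\mathcal U$. So there are no fixed points on the boundary. The index is $-1$ by Lemma 1, and the map has a fixed point.

At this point $F=0$ and $J_1=J_2=J_3=0$. Multiply the equation of Lemma 4 by $\bar f$, integrate, and take imaginary parts. Since $\int\mathcal M(f)\bar f$ is real,

$$\int(\mu_0+\mu_1\kappa)\,\chi\operatorname{Re}f=-J_2=0 .$$

Now multiply by $(\kappa-K)\bar f$ instead. The terms $\mathcal M+\mathcal B$ contribute a multiple of

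$$\int\partial_\zeta\Big[\tfrac12|U|^4+2|U|^2\operatorname{Re}(\bar E_0U)+\operatorname{Re}(\bar E_0^2U^2)\Big]=0 .$$

Hence

$$\int(\kappa-K)(\mu_0+\mu_1\kappa)\,\chi\operatorname{Re}f=-\epsilon J_1=0 .$$

The two identities imply $\int(\mu_0+\mu_1\kappa)^2\chi\operatorname{Re}f=0$. Since $\operatorname{Re}f>0$ on the support of $\chi$, we get $\mu_0=\mu_1=0$. So (3) and (4) hold.

Because $|f|\le Cw/\epsilon$, the function $U$ is $C^4$, square integrable and vanishes at infinity.

Finally, (3) and (8) give $\Lambda\asymp\ln\theta$. As $p(K)\sim2\Lambda^2/27$, we obtain

$$A^2\sim\frac{27\,\theta}{2\Lambda^2},\qquad k_0^3=\frac{\delta K^3}{\epsilon d_3}\sim\frac\theta{2d_3}.$$

The stated formula for $\ell_z$ is equivalent to the definition of $K$. By (22), $h$ approaches $\mathcal K$. By (7), (18) and $\|\rho N\|_{L^1}\le C\Theta$, the function $f$ is within $o(1)$ in $L^1$ of $N_*/P_0$ for some $N_*\in\mathcal K$. This gives the uniform approximation of $U$. ∎

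## 6. Conclusion

We have proved that the model of [4] has three-dimensional LBs throughout an unbounded region of detuning and injection. This holds for every normal dispersion and every paraxial diffraction, provided that the TOD is nonzero and the aberration is negative.

The limiting equation (2) contains neither $d_2$ nor $B$. Along the cavity, the LB is confined by the anomalous dispersion at its shifted carrier $k_0$. Across the cavity it is confined by the aberration, with a width that carries the factor $|S|^{1/4}$ also reported in [4]. The restriction to small $|B|$ seen in the simulations therefore does not limit existence at large detuning.

The result has two limitations. First, it establishes the stability of the background but not that of the LBs, so on this point it does not replace the simulations. A stability proof would have to control the coupling of internal modes to the radiation at the exponentially small scale $\epsilon$. Second, the threshold $\theta_0$ is not explicit, so the theorem does not cover the particular multi-peak and tilted states found at $\theta=4$.
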